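\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
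\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Entropic limit theorems without compact support]{Limit Theorems for Entropic Optimal Transport without Compact Support: Sharp Tail Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove central limit theorems for empirical entropic optimal transport (EOT) potentials and maps when both marginals have unbounded support. For the quadratic cost on $\R^d$, it suffices that the marginals have finite moments of orders $p$ and $q$ with $1/p+1/q<2/d$. For $d\ge2$ this threshold is sharp: if $1/p+1/q>2/d$, then even $\sqrt n$-consistency can fail, and we find the exact exponent of the worst-case rate. The main tool is a total variation stability bound for the Schr\"odinger system, which needs neither a spectral gap nor moments. It also gives bootstrap consistency and asymptotic efficiency. Finally, we show that $n$ times the empirical Sinkhorn divergence has a limit law under the null if and only if the self-transport operator is of trace class. This holds for all Gaussian distributions but fails for some sub-Gaussian ones.
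\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Entropic optimal transport (EOT) compares probability measures $\mu,\nu$ on $\R^d$ through
\begin{equation}\label{eq:EOT}
\sS(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi+\varepsilon\,\mathsf D_{\mathsf{KL}}(\pi\|\mu\otimes\nu),
\end{equation}
where $c$ is a cost, $\varepsilon>0$ is fixed, and $\Pi(\mu,\nu)$ is the set of couplings. For empirical marginals the problem is solved by matrix scaling \cite{Cut13}. Inference rests on the fluctuations of the resulting dual potentials, transport map, and Sinkhorn divergence.

These fluctuations are well understood for compactly supported marginals and smooth costs. Goldfeld, Kato, Rioux, and Sadhu \cite{GKRS24} proved a central limit theorem (CLT) for the potentials in $\calC^s$, and showed that the Sinkhorn divergence has a limit law at rate $n^{-1}$ when $\mu=\nu$. Gonz\'alez-Sanz, Loubes, and Niles-Weed \cite{GLN22} obtained such results independently.

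Compactness rules out even Gaussian data, and its removal is posed as an open problem in \cite[Section 7.1]{GKRS24} and \cite[Remark 2.4]{GH23}. There are two obstacles. The potentials are no longer uniformly bounded, and the linearized Schr\"odinger system need not have a bounded inverse.

\subsection{Contributions}
We remove compactness and determine how much tail decay is needed in its place.

First, for a general smooth cost, we prove the CLT for the potentials under one integrability condition on the density of the EOT plan (Theorem~\ref{thm:general}). The condition is automatic for compact supports. The influence functions turn out to be bounded, whether or not there is a spectral gap.

Second, we consider the quadratic cost and marginals with finite moments of orders $p$ and $q$. Let $\bar p$ be the harmonic mean of $p$ and $q$. The CLT for potentials and maps holds when $\bar p>d$. Otherwise the rate is at worst $n^{-\bar p/(\bar p+d)}$, up to logarithms (Theorem~\ref{thm:quadratic}). For $d\ge2$ and $\bar p<d$, this exponent cannot be improved (Theorem~\ref{thm:sharp}). Thus the critical number of moments is the dimension. We do not decide whether the CLT holds at $\bar p=d$, or whether moments are needed when $d=1$.

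Third, we give a necessary and sufficient condition for the null limit theorem for the Sinkhorn divergence (Theorem~\ref{thm:null}).

The first two results rest on a deterministic estimate (Theorem~\ref{thm:stability}). It says that an approximate solution of the Schr\"odinger system is locally as accurate as its marginals are in total variation. To prove a CLT, it is then enough to construct an approximate solution whose marginal error is small compared with $n^{-1/2}$. No operator has to be inverted.

\subsection{Literature review}
For the EOT \emph{cost}, CLTs are known for sub-Gaussian marginals \cite{MN19,dBGLN23}. Less is known about the optimizers. Rigollet and Stromme \cite{RS25} proved parametric rates for bounded costs. Gonz\'alez-Sanz and Hundrieser \cite{GH23} proved CLTs for integrals of the plan and for conditional expectations, for bounded costs that need not be smooth. Countable spaces are treated in \cite{HKM21}. The linearization that we use appears in \cite{GLN22,GH23}, and in \cite{HLP20} for a different estimator.

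For the quadratic cost and unbounded marginals, \cite{MWMA21,WMA23} bound the $L^2$ error of the map at slower than parametric rates. Recently, Gonzalez and Mena \cite{GM26} reached the parametric rate when one marginal is finitely supported and the other is sub-Gaussian. These are global bounds in expectation, while ours are local and in probability. We know of no earlier CLT for potentials or maps that covers all pairs of sub-Gaussian marginals, and of no earlier moment threshold.

For bounded costs, the potentials are Lipschitz in the marginals with respect to total variation \cite{LSPC19} and to $L^p$ norms \cite{CL20}. Qualitative stability for unbounded costs is proved in \cite{GNB22,NW23}. Theorem~\ref{thm:stability} is a local version of the bound in \cite{LSPC19} that survives without boundedness. Our treatment of the Sinkhorn divergence uses the kernel viewpoint of \cite{Fey19,LLMST24}. On compact sets, the quadratic form behind the null limit was identified in \cite{GLN22,LLMST24}.

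\subsection{Organization}
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the limit theorems. Section~\ref{sec:stab} presents the stability and linearization results, and Section~\ref{sec:boot} applies them to the bootstrap and to efficiency. Proofs are in Section~\ref{sec:proofs}, and open questions in Section~\ref{sec:disc}. The Appendix proves two auxiliary lemmas.

\subsection{Notation}
We write $\mu(f)=\int f\,d\mu$, $(a\oplus b)(x,y)=a(x)+b(y)$, and $\osc_Kf=\sup_Kf-\inf_Kf$. The total variation norm of a signed measure $\sigma$ is $\|\sigma\|_{\mathrm{TV}}=\int d|\sigma|$. The distance between two pairs of marginals is the sum of the two total variation distances. A \emph{convex body} is a compact convex set with nonempty interior. For a convex body $K$, $\calC^s(K)$ is the Banach space of functions whose derivatives up to order $s$ are continuous on $K$. The interior of the convex hull of $\spt\mu$ is denoted by $\Omega_\mu$. Constants $C$ may change from line to line.

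\section{Background and preliminaries}\label{sec:prelim}

\subsection{EOT problem}
The cost $c:\R^d\times\R^d\to[0,\infty)$ is smooth. The \emph{quadratic cost} is $|x-y|^2/2$. We set $\varepsilon=1$, which amounts to rescaling the cost or, in the quadratic case, the space.

We use the following facts from \cite[Theorems 1.3 and 1.4, Corollary 2.6]{GNB22}. For arbitrary probability measures $\mu,\nu$, there are Borel functions $\varphi,\psi$, a.e.\ unique up to $(\varphi+t,\psi-t)$, such that
\[
\pi=\xi\,(\mu\otimes\nu)\in\Pi(\mu,\nu),\qquad \xi=e^{\varphi\oplus\psi-c}.
\]
This \emph{EOT plan} $\pi$ is the minimizer in \eqref{eq:EOT} whenever the infimum is finite. It depends continuously on $(\mu,\nu)$ for weak convergence.

\subsection{EOT potentials}
We extend the potentials to $\R^d$, with values in $[-\infty,\infty)$, by the Schr\"odinger system
\begin{equation}\label{eq:sys}
e^{-\varphi(x)}=\int e^{\psi(y)-c(x,y)}d\nu(y),\qquad e^{-\psi(y)}=\int e^{\varphi(x)-c(x,y)}d\mu(x).
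\end{equation}
They need not be finite everywhere, so we specify where they will be estimated. For compact $E,F\subset\R^d$, put
\[
w_E(y)=\min_{x\in E}e^{-c(x,y)},\qquad v_F(x)=\min_{y\in F}e^{-c(x,y)}.
\]

\begin{definition}
A convex body $K$ is \emph{admissible for $\varphi$} if there are compact sets $E_1,\dots,E_m$ of positive $\mu$-measure such that, for every multi-index $k$,
\[
\big|D_x^ke^{-c(x,y)}\big|\le C_k\sum_{j=1}^mw_{E_j}(y),\qquad x\in K,\ y\in\spt\nu.
\]
Admissibility for $\psi$ is defined symmetrically, with sets $F_j$ of positive $\nu$-measure.
\end{definition}

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(i)] If $\nu$ has compact support, every convex body is admissible for $\varphi$.
\item[(ii)] For the quadratic cost, every convex body in $\Omega_\mu$ is admissible for $\varphi$.
\item[(iii)] If $K$ is admissible for $\varphi$, then each $e^{\psi(y)}D^k_xe^{-c(x,y)}$ is bounded on $K\times\spt\nu$, and $\varphi\in\calC^s(K)$ for all $s$.
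\end{enumerate}
\end{lemma}

If $\mu$ has full support, then (ii) covers every convex body. In general $\Omega_\mu$ cannot be enlarged: if $\mu$ has compact support and $\nu$ is a Student distribution, then $\varphi=-\infty$ outside the convex hull of $\spt\mu$.

Fix $K_1$ admissible for $\varphi$, and $K_2$ either admissible for $\psi$ or empty. Set $\DD^s=\calC^s(K_1)\times\calC^s(K_2)$. All potentials are normalized to vanish in their first component at a fixed point $x^\circ\in K_1$. The linearization of \eqref{eq:sys} is
\[
L(a,b)=(a+\calA b,\ b+\calA^*a),
\]
where $\calA b(x)=\nu(\xi(x,\cdot)b)$ and $\calA^*a(y)=\mu(\xi(\cdot,y)a)$.

\subsection{EOT map}
For the quadratic cost, the EOT map \cite{PN21} is $T(x)=\int y\,\xi(x,y)\,d\nu(y)$. Differentiating \eqref{eq:sys} gives $T(x)=x-\nabla\varphi(x)$ on $K_1$.

\subsection{Sinkhorn divergence}
For a symmetric cost, the Sinkhorn divergence is
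\[
\bar\sS(\mu,\nu)=\sS(\mu,\nu)-\tfrac12\sS(\mu,\mu)-\tfrac12\sS(\nu,\nu).
\]
We only evaluate it at finitely supported measures, for which duality reads
\begin{equation}\label{eq:dual}
\sS(\mu,\nu)=\max_{a,b}\Big\{\mu(a)+\nu(b)-\log\int e^{a\oplus b-c}\,d(\mu\otimes\nu)\Big\}.
\end{equation}

\section{Main results}\label{sec:main}

Let $\hat\mu_n,\hat\nu_n$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. Their potentials and map are $\hat\varphi_n,\hat\psi_n$ and $\hat T_n$.

\subsection{Limit theorems for EOT potentials and maps}
Our integrability condition is
\begin{equation}\label{eq:I}
J(\xi):=\int\|\xi(x,\cdot)\|_{L^2(\nu)}\,d\mu(x)+\int\|\xi(\cdot,y)\|_{L^2(\mu)}\,d\nu(y)<\infty.
\end{equation}
An \emph{evaluation} is a parameter $\theta=\varphi(x)$ with $x\in K_1$, or $\theta=\psi(y)$ with $y\in K_2$. In these two cases we set, respectively,
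\[
h^\theta=\big(0,\ \xi(x,\cdot)-\xi(x^\circ,\cdot)\big)\qquad\text{and}\qquad h^\theta=\big(\xi(\cdot,y),\ \xi(x^\circ,\cdot)\big).
\]
By Lemma~\ref{lem:linear} below, the equation $Lu=h^\theta$ has a bounded solution $u^\theta=(u_1^\theta,u_2^\theta)$, unique up to adding $(t,-t)$.

\begin{theorem}[Limit theorem for EOT potentials]\label{thm:general}
Assume \eqref{eq:I}. For every $s\ge0$,
\[
\sqrt n\,(\hat\varphi_n-\varphi,\ \hat\psi_n-\psi)\dto G=(G_1,G_2)\quad\text{in }\DD^s,
\]
where $G$ is a centered Gaussian element. For every evaluation $\theta$,
\[
\hat\theta_n-\theta=-(\hat\mu_n-\mu)(u_1^\theta)-(\hat\nu_n-\nu)(u_2^\theta)+o_P(n^{-1/2}).
\]
\end{theorem}

For compact supports $\xi$ is bounded on $\spt\mu\times\spt\nu$, so this contains \cite[Theorem 1]{GKRS24}, up to a change of normalization. For the quadratic cost, moments alone imply \eqref{eq:I}. Given $p,q\in(0,\infty)$, put $\bar p=2pq/(p+q)$ and consider the condition
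\begin{equation}\label{eq:mom}
\int|x|^p\,d\mu(x)+\int|y|^q\,d\nu(y)<\infty.
\end{equation}

\begin{theorem}[Quadratic cost under moment conditions]\label{thm:quadratic}
Let $c$ be quadratic, assume \eqref{eq:mom}, and let $s\ge0$.
\begin{enumerate}
\item[(i)] If $\bar p>d$, then \eqref{eq:I} holds. Hence Theorem~\ref{thm:general} applies, and $\sqrt n(\hat T_n-T)\dto-\nabla G_1$ in $\calC^s(K_1;\R^d)$.
\item[(ii)] If $\bar p\le d$, then $\|(\hat\varphi_n-\varphi,\hat\psi_n-\psi)\|_{\DD^s}=O_P\big(n^{-\bar p/(\bar p+d)}\log^2n\big)$.
\end{enumerate}
\end{theorem}

In particular, the CLT holds if both marginals have more than $d$ moments. If $\mu$ has bounded support, as for vector quantiles, then $\nu$ needs only more than $d/2$ moments. No density, convexity, or connectedness of the supports is assumed.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $c$ be quadratic, $d\ge2$, $\bar p<d$, and $\gamma>\bar p/(\bar p+d)$. For every convex body $K$, there are $\mu,\nu$ satisfying \eqref{eq:mom} and $K\subset\Omega_\mu$, and a sequence $n_r\to\infty$, such that in probability
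\[
n_r^\gamma\osc_K(\hat\varphi_{n_r}-\varphi)\to\infty\qquad\text{and}\qquad n_r^\gamma\sup_K|\hat T_{n_r}-T|\to\infty.
\]
\end{theorem}

One may take $\gamma=1/2$, so the CLT fails. In the example, the tails contain many rare pairs $(x_z,y_z)$ that the population plan matches with each other. A sample seldom contains both members of a pair. The unmatched mass is then pushed along two interlaced trees, all the way back to $K$.

\subsection{Limit theorem for the Sinkhorn divergence}
Let $\mu=\nu$, and suppose that $e^{-c}$ is a symmetric positive semidefinite kernel, as it is for the quadratic cost. Then $\xi$ is symmetric, and $\calA$ is a positive semidefinite contraction on $L^2(\mu)$. Its trace, computed in Section~\ref{sec:nullproof}, is
\[
\tau(\mu)=\int\xi(x,x)\,d\mu(x)\in[1,\infty].
\]

\begin{theorem}[Sinkhorn divergence under the null]\label{thm:null}
In this setting, let $\mu$ be any probability measure on $\R^d$.
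\begin{enumerate}
\item[(i)] If $\tau(\mu)<\infty$, then the eigenvalues $\lambda_j$ of $\calA$ on mean-zero functions lie in $[0,1)$, and
\[
n\,\bar\sS(\hat\mu_n,\hat\nu_n)\dto\sum_j\frac{\lambda_j}{1-\lambda_j^2}\,N_j^2,
\]
where the $N_j$ are independent standard normal variables.
\item[(ii)] If $\tau(\mu)=\infty$, then $n\,\bar\sS(\hat\mu_n,\hat\nu_n)\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{example}
Let $c$ be quadratic. For $\mu=N(0,\sigma^2I_d)$, the plan is Gaussian with coordinatewise correlation $r\in(0,1)$ given by $r/(1-r^2)=\sigma^2$. By Mehler's formula, $\calA$ has eigenvalues $r^{|k|}$, $k\in\mathbb N_0^d$, so $\tau(\mu)=(1-r)^{-d}$. By taking products, (i) holds for every Gaussian distribution.

Sub-Gaussian tails do not suffice. Let $x_i=2^ie_1$ and $\omega_i=e^{-4^i/10}$ for $i\ge1$. Let $\mu$ be the marginal of $\pi(x_i,x_j)\propto\omega_i\omega_je^{-|x_i-x_j|^2/2}$, so that $\pi$ is its EOT plan. Since $|x_i-x_j|^2/2\ge4^i/8$ for $j\ne i$, we have $\mu(x_i)\sim\pi(x_i,x_i)\propto e^{-|x_i|^2/5}$. Thus $\mu$ is sub-Gaussian, but $\tau(\mu)=\sum_i\pi(x_i,x_i)/\mu(x_i)=\infty$.
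\end{example}

\section{Stability and linearization of EOT potentials}\label{sec:stab}

In the next theorem, $c$ may be any continuous real function. Given nonempty compact sets $E_1,\dots,E_m$ and $F_1,\dots,F_m$, put $w=\sum_jw_{E_j}$ and $v=\sum_jv_{F_j}$. Let $\kappa>0$ be the minimum of $e^{-c}$ on $(\bigcup_jE_j)\times(\bigcup_jF_j)$.

\begin{theorem}[Stability in total variation]\label{thm:stability}
For every $c_0>0$ there is $C=C(m,\kappa,c_0)$ with the following property. Let $P=e^{-c}(\alpha\otimes\beta)$ and $P'=e^{-c}(\alpha'\otimes\beta')$ be finite measures, where $\alpha,\beta,\alpha',\beta'$ are $\sigma$-finite. Suppose that $P$ has mass at most $2$ and that $\alpha(E_j),\beta(F_j)\ge c_0$ for all $j$. Let $\delta$ be the distance between the marginals of $P$ and those of $P'$. If $\delta\le1/C$, then for some $t>0$,
\[
\int v\,d|t^{-1}\alpha'-\alpha|+\int w\,d|t\beta'-\beta|\le C\delta.
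\]
\end{theorem}

Unless stated otherwise, $E_j,F_j$ are from now on the sets given by the admissibility of $K_1,K_2$, repeated if necessary. If $K_2$ is empty, the $F_j$ are any compact sets of positive $\nu$-measure. For pairs of functions, write
\[
\langle(a,b),(f,g)\rangle=\mu(af)+\nu(bg),\qquad\|(f,g)\|_1=\mu(|f|)+\nu(|g|).
\]

\begin{lemma}[Linearized system]\label{lem:linear}
\begin{enumerate}
\item[(i)] The image of the bounded pairs under $L$ is $\|\cdot\|_1$-dense in the space of integrable pairs $(f,g)$ with $\mu(f)=\nu(g)$.
\item[(ii)] For every evaluation $\theta$, the equation $Lu=h^\theta$ has a bounded solution, unique up to adding $(t,-t)$.
\end{enumerate}
\end{lemma}

To treat several sampling schemes at once, let $\mu_n,\nu_n$ be independent random probability measures. Put $\GG^\mu_n=\sqrt n(\mu_n-\mu)$ and $\GG_n^\nu=\sqrt n(\nu_n-\nu)$. Assume that, for some $C_0$ and all $f$,
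\begin{equation}\label{eq:scheme}
\E\,\mu_n(|f|)\le C_0\,\mu(|f|),\qquad\E(\GG_n^\mu f)^2\le C_0\,\mu(f^2),
\end{equation}
and that the same holds for $\nu_n$. This covers empirical and bootstrap measures, a known marginal $\mu_n=\mu$, and $\mu_n=(1+g/\sqrt n)\mu$ with $g$ bounded and centered. Let $\varphi_n,\psi_n$ be the potentials of $(\mu_n,\nu_n)$, and put
\[
r_n=\int|\nu_n(\xi(x,\cdot))-1|\,d\mu_n(x)+\int|\mu_n(\xi(\cdot,y))-1|\,d\nu_n(y).
\]

\begin{proposition}[Rate and expansion]\label{prop:exp}
\begin{enumerate}
\item[(i)] If $r_n=o_P(1)$, then for every $s$,
\[
\|(\varphi_n-\varphi,\psi_n-\psi)\|_{\DD^s}=O_P(r_n+n^{-1/2}).
\]
\item[(ii)] Under \eqref{eq:I}, $r_n=O_P(n^{-1/2})$, and every evaluation satisfies
\[
\sqrt n(\theta_n-\theta)=-\GG_n^\mu u_1^\theta-\GG_n^\nu u_2^\theta+o_P(1).
\]
\end{enumerate}
\end{proposition}

\section{Bootstrap consistency and asymptotic efficiency}\label{sec:boot}

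Resample the two samples independently with replacement, and let $\hat\varphi_n^B,\hat\psi_n^B$ be the resulting potentials. Put $W_n=\sqrt n(\hat\varphi_n^B-\hat\varphi_n,\hat\psi_n^B-\hat\psi_n)$, and let $\E^B$ denote expectation given the data.

\begin{proposition}\label{prop:boot}
Assume \eqref{eq:I}.
\begin{enumerate}
\item[(i)] $\sup_F|\E^BF(W_n)-\E F(G)|\to0$ in probability, where $F$ ranges over the $1$-Lipschitz maps $\DD^s\to[-1,1]$.
\item[(ii)] Any finite vector of empirical evaluations is regular and asymptotically efficient, relative to the tangent set of bounded centered scores for $\mu$ and $\nu$.
\end{enumerate}
\end{proposition}

Since the gradient is continuous from $\calC^{s+1}$ to $\calC^s$, part (i) also gives bootstrap consistency for the EOT map.

\section{Proofs for Sections \ref{sec:main}--\ref{sec:boot}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:stability}}
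The argument tests the marginal equations against sign functions, as in classical $L^1$-contraction proofs.

Write $w_j=w_{E_j}$ and $v_j=v_{F_j}$. We have $\alpha(E_j)\beta(w_j)\le2$, and $w_j\ge\kappa$ on each $F_l$. Hence $\kappa c_0\le\beta(w_j)\le2/c_0$ and $\alpha(E_j)<\infty$. The symmetric statements hold for $\alpha(v_j)$ and $\beta(F_j)$. Let $f,f'$ be the densities of $\alpha,\alpha'$ with respect to $\alpha+\alpha'$, and $g,g'$ those of $\beta,\beta'$ with respect to $\beta+\beta'$.

\underline{Step 1}. Let $t_j$ be a median of $f'/f$ under the normalized restriction of $\alpha$ to $E_j$. If $t_j=0$, the first marginals of $P$ and $P'$ differ on $E_j\cap\{f'=0\}$ by at least $\kappa c_0^2/2$. So $t_j>0$ when $\delta$ is small. Put $\tilde f=f'/t_j$, $\tilde g=t_jg'$, and
\[
H(x,y)=\big[\sgn(\tilde f-f)(x)+\sgn(\tilde g-g)(y)\big]\big[\tilde f(x)\tilde g(y)-f(x)g(y)\big].
\]
If the first bracket is positive, then $\tilde f(x)\ge f(x)$ and $\tilde g(y)\ge g(y)$. If it is negative, both inequalities are reversed. Thus $H\ge0$.

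The integral of $e^{-c}H$ against $(\alpha+\alpha')\otimes(\beta+\beta')$ equals the integral of the first bracket against $P'-P$. It is therefore at most $\delta$.

Fix $y$ with $\tilde g(y)>g(y)$. Then $H(x,y)\ge f(x)|\tilde g-g|(y)$ on $E_j\cap\{\tilde f\ge f\}$. If instead $\tilde g(y)<g(y)$, the same bound holds on $E_j\cap\{\tilde f\le f\}$. Both sets have $\alpha$-measure at least $c_0/2$, so
\begin{equation}\label{eq:cut}
\int w_j\,d|t_j\beta'-\beta|\le2\delta/c_0.
\end{equation}
Symmetrically, a median $t'_l$ of $g'/g$ on $F_l$ satisfies $\int v_l\,d|t'_l\alpha'-\alpha|\le2\delta/c_0$.

\underline{Step 2}. By the median property, $|t_jg'-g|\ge|t_jt'_l-1|\,g$ on a subset of $F_l$ of $\beta$-measure at least $c_0/2$. So \eqref{eq:cut} gives $|t_jt_l'-1|\le4\delta/(\kappa c_0^2)$ for all $j,l$. Take $t=t_1$. For small $\delta$, both $t/t_j$ and $1/(tt_l')$ are within $C\delta$ of $1$. Finally,
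\[
t\beta'-\beta=\frac t{t_j}(t_j\beta'-\beta)+\Big(\frac t{t_j}-1\Big)\beta,
\]
so $\int w_j\,d|t\beta'-\beta|\le C\delta$. The bound for $t^{-1}\alpha'-\alpha$ follows in the same way. \qed

\subsection{Proof of Lemma \ref{lem:linear}}
For bounded pairs,
\[
\langle u,L(a,b)\rangle=\langle Lu,(a,b)\rangle=\int(u_1\oplus u_2)(a\oplus b)\,d\pi.
\]
If a bounded $u$ annihilates the image of $L$, take $(a,b)=u$. Then $u_1\oplus u_2=0$ a.e.\ for $\pi$, hence for $\mu\otimes\nu$, and so $u=(t,-t)$. This proves the uniqueness in (ii) and, by the Hahn--Banach theorem, part (i).

Let $h=h^\theta$. By admissibility, $|h_1|\le Ce^\varphi v$ and $|h_2|\le Ce^\psi w$ on the supports. Also $\mu(h_1)=\nu(h_2)$. Given a bounded pair $(a,b)$ and a small $r>0$, apply Theorem~\ref{thm:stability} with
\[
\alpha=e^\varphi\mu,\quad\beta=e^\psi\nu,\quad\alpha'=(1+ra)\alpha,\quad\beta'=(1+rb)\beta.
\]
Here $\delta=r\|L(a,b)\|_1+O(r^2)$. We obtain $t=1+O(r)$ such that
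\[
\big|t^{-1}\mu((1+ra)h_1)-\mu(h_1)+t\,\nu((1+rb)h_2)-\nu(h_2)\big|\le C\delta.
\]
Since $t+t^{-1}-2=O(r^2)$, dividing by $r$ and letting $r\downarrow0$ gives
\[
|\langle h,(a,b)\rangle|\le C\|L(a,b)\|_1,
\]
with $C$ independent of $(a,b)$. By the Hahn--Banach theorem, there is a bounded $u$ with $\langle h,(a,b)\rangle=\langle u,L(a,b)\rangle$ for all bounded $(a,b)$. That is, $Lu=h$. \qed

\subsection{Proof of Proposition \ref{prop:exp}}
By \eqref{eq:scheme} and truncation, $\mu_n(f)\to\mu(f)$ in probability for every $f\in L^1(\mu)$, and likewise for $\nu_n$. We always apply Theorem~\ref{thm:stability} with $\alpha'=e^{\varphi_n}\mu_n$ and $\beta'=e^{\psi_n}\nu_n$, so that $P'$ has marginals $\mu_n,\nu_n$. We take $c_0$ to be half the smallest of the numbers $\mu(e^\varphi1_{E_j})$ and $\nu(e^\psi1_{F_j})$.

Given the resulting $t$, put $\varphi_n^*=\varphi_n-\log t$ and $\psi_n^*=\psi_n+\log t$. Then $e^{-\varphi_n^*(x)}=t\beta'(e^{-c(x,\cdot)})$, so admissibility gives
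\begin{equation}\label{eq:transfer}
\Big\|e^{-\varphi_n^*}-\int e^{-c(\cdot,y)}d\beta(y)\Big\|_{\calC^s(K_1)}\le C\delta.
\end{equation}
The symmetric bound holds for $\psi_n^*$ on $K_2$.

(i). Take $\alpha=e^\varphi\mu_n$ and $\beta=e^\psi\nu_n$, so that $\delta=r_n$. The hypotheses of Theorem~\ref{thm:stability} hold with probability tending to one. By Lemma~\ref{lem:adm}(iii) and \eqref{eq:scheme}, every $L^2$-Sobolev norm on $K_1$ of
\[
x\mapsto(\nu_n-\nu)(e^{\psi-c(x,\cdot)})
\]
has second moment $O(1/n)$. By Sobolev embedding, its $\calC^s(K_1)$ norm is $O_P(n^{-1/2})$. With \eqref{eq:transfer}, this gives $\|e^{-\varphi_n^*}-e^{-\varphi}\|_{\calC^s(K_1)}=O_P(r_n+n^{-1/2})$. Taking logarithms gives the same rate for $\varphi_n^*-\varphi$, and symmetrically for $\psi_n^*-\psi$. Since $\log t=-\varphi_n^*(x^\circ)$, part (i) follows.

(ii). Let $\rho_n$ be the pair with components $\rho_{n,1}(x)=\GG_n^\nu\xi(x,\cdot)$ and $\rho_{n,2}(y)=\GG_n^\mu\xi(\cdot,y)$. Put $\|(f,g)\|_{1,n}=\mu_n(|f|)+\nu_n(|g|)$. Independence and \eqref{eq:scheme} give
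\[
\E\sqrt n\,r_n=\E\|\rho_n\|_{1,n}\le CJ(\xi).
\]
Fix $\eta\in(0,1)$. Below, the constants $C$ do not depend on $\eta$, but the $o_P$ and $O_P$ terms may.

\underline{Step 1: a finite-rank corrector}. By \eqref{eq:I}, the map $x\mapsto\xi(x,\cdot)-1$ belongs to $L^1(\mu;L^2(\nu))$, and its mean is zero. Approximating it by a simple function and centering, we find finitely many bounded $f_l$ with $\mu(f_l)=0$, and $g_l\in L^2(\nu)$, such that
\[
\int\Big\|\xi(x,\cdot)-1-\sum_lf_l(x)g_l\Big\|_{L^2(\nu)}d\mu(x)\le\eta.
\]
Put $Z_{n,l}=\GG_n^\nu g_l$. Then $\rho_{n,1}-\sum_lZ_{n,l}f_l$ has expected norm at most $C\eta$, both in $L^1(\mu)$ and in $L^1(\mu_n)$.

By Lemma~\ref{lem:linear}(i), choose bounded pairs $(a_l,b_l)$ such that the errors $e_l=L(a_l,b_l)+(f_l,0)$ satisfy $\sum_l\|g_l\|_{L^2(\nu)}\|e_l\|_1\le\eta$. Note that $\|e_l\|_{1,n}\to\|e_l\|_1$ in probability. Treat $\rho_{n,2}$ in the same way and merge the two index sets. Define
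\[
(\mathsf a_n,\mathsf b_n)=\sum_lZ_{n,l}(a_l,b_l),\qquad R_n=\rho_n+L(\mathsf a_n,\mathsf b_n).
\]
Then $\mathsf a_n,\mathsf b_n$ are $O_P(1)$ in sup-norm, and
\begin{equation}\label{eq:res}
\|R_n\|_1+\|R_n\|_{1,n}\le V_n+o_P(1)\quad\text{for some }V_n\ge0\text{ with }\E V_n\le C\eta.
\end{equation}

\underline{Step 2: the marginal error}. Take
\[
\alpha=(1+\mathsf a_n/\sqrt n)e^\varphi\mu_n,\qquad\beta=(1+\mathsf b_n/\sqrt n)e^\psi\nu_n.
\]
With probability tending to one, these are positive measures that satisfy the lower bounds with the same $c_0$. Let $D_n$ be the density of the first marginal of $P$ with respect to $\mu_n$. Multiplying out,
\[
\sqrt n(D_n(x)-1)=R_{n,1}(x)+(\nu_n-\nu)(\mathsf b_n\xi(x,\cdot))+\frac{\mathsf a_n(x)}{\sqrt n}\big[\rho_{n,1}(x)+\nu_n(\mathsf b_n\xi(x,\cdot))\big].
\]
The second term equals $n^{-1/2}\sum_lZ_{n,l}\GG_n^\nu(b_l\xi(x,\cdot))$. By \eqref{eq:I}, it and the third term are $O_P(n^{-1/2})$ in $L^1(\mu_n)$. The second marginal is handled in the same way. Hence $\sqrt n\,\delta\le V_n+o_P(1)$, and Theorem~\ref{thm:stability} applies with probability tending to one.

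\underline{Step 3: the expansion}. Multiply the function in \eqref{eq:transfer} by $e^{\varphi(x)}$ and take logarithms. For fixed $x\in K_1$, this gives
\[
-\sqrt n(\varphi_n^*-\varphi)(x)=\GG_n^\nu\xi(x,\cdot)+\nu(\mathsf b_n\xi(x,\cdot))+\epsilon_n.
\]
Here $\epsilon_n$ denotes any term bounded in absolute value by $CV_n+o_P(1)$. There is a symmetric formula for $\psi_n^*(y)$.

The evaluation $\theta_n$ equals $\varphi_n^*(x)-\varphi_n^*(x^\circ)$ or $\psi_n^*(y)+\varphi_n^*(x^\circ)$. With $h=h^\theta$ and $u=u^\theta$, we get
\[
-\sqrt n(\theta_n-\theta)=\GG_n^\mu h_1+\GG_n^\nu h_2+\langle h,(\mathsf a_n,\mathsf b_n)\rangle+\epsilon_n.
\]
Since $h=Lu$,
\[
\langle h,(\mathsf a_n,\mathsf b_n)\rangle=\langle u,R_n-\rho_n\rangle=\langle u,R_n\rangle-\GG_n^\mu(\calA u_2)-\GG_n^\nu(\calA^*u_1).
\]
The term $\langle u,R_n\rangle$ is of type $\epsilon_n$, by \eqref{eq:res} and the boundedness of $u$. Moreover, $h_1-\calA u_2=u_1$ and $h_2-\calA^*u_1=u_2$. Therefore
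\[
\big|\sqrt n(\theta_n-\theta)+\GG_n^\mu u_1+\GG_n^\nu u_2\big|\le CV_n+o_P(1).
\]
The left side does not depend on $\eta$, so Markov's inequality completes the proof. \qed

\subsection{Proofs of Theorem \ref{thm:general} and Proposition \ref{prop:boot}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition~\ref{prop:exp}, the sequence is bounded in probability in $\DD^{s+1}$. By the Arzel\`a--Ascoli theorem, it is tight in $\DD^s$. By the same proposition, its evaluations have the stated expansion, and so converge jointly to centered Gaussian vectors. Evaluations determine laws on the separable space $\DD^s$, so the sequence converges to some $G$. For the same reason, two independent copies of $G$ have a rotation-invariant joint law. Hence $G$ is centered Gaussian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boot}]
(i). We use the two-copy argument; cf.\ \cite{BK19}. Unconditionally, the bootstrap measures satisfy \eqref{eq:scheme} with $C_0=2$. Apply Proposition~\ref{prop:exp} to them and to the empirical measures, and subtract. Then $W_n$ is tight in $\DD^s$, and its evaluations are, up to $o_P(1)$, bootstrap empirical processes of the bounded functions $-u_i^\theta$.

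By the bootstrap CLT for means, two conditionally independent copies of $W_n$ converge jointly to two independent copies of $G$. So for bounded continuous $F$, the mean of $\E^BF(W_n)$ tends to $\E F(G)$ and its variance tends to zero. Using a countable convergence-determining class and passing to a.s.\ convergent subsequences gives (i).

(ii). Apply Proposition~\ref{prop:exp} to $\mu_n=(1+g_1/\sqrt n)\mu$ and $\nu_n=(1+g_2/\sqrt n)\nu$, with $g=(g_1,g_2)$ bounded and centered. This gives $\sqrt n(\theta_n-\theta)\to-\langle u^\theta,g\rangle$. So the efficient influence function is the centered version of $-u_1^\theta\oplus(-u_2^\theta)$. By Theorem~\ref{thm:general}, the estimator is asymptotically linear with this influence function. This is equivalent to regularity and efficiency \cite[Lemma 25.23]{vdV98}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadratic}}
For $i,j\ge0$, put $S_i=\{2^i\le1+|x|<2^{i+1}\}$, $\xi_{ij}=\xi1_{S_i\times S_j}$, and $\pi_{ij}=\pi(S_i\times S_j)$. We claim that
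\begin{equation}\label{eq:block}
J(\xi_{ij})\le C\,2^{(i+j)d/4}\pi_{ij}^{1/2}.
\end{equation}
The proof uses the fact that the endpoints of a Schr\"odinger bridge are conditionally independent given its midpoint; cf.\ \cite{Leo14}.

Let $\mathfrak g\le1$ be the standard normal density on $\R^d$, let $\lambda=2^{(j-i)/2}$, and put
\[
\xi^z(x,y)=\mathfrak g(z-\lambda x-y/\lambda)\,\xi_{ij}(x,y),\qquad\sigma(z)=\int\xi^z\,d(\mu\otimes\nu).
\]
The factor $e^{x\cdot y}$ in $\xi$ cancels the factor $e^{-x\cdot y}$ coming from $\mathfrak g$. Hence $\xi^z(x,y)=f_z(x)g_z(y)$ with $f_z,g_z\ge0$. Since $\xi^z\le\xi$, we have $\mu(f_z)g_z\le1$. Therefore
\[
\int\|\xi^z(x,\cdot)\|_{L^2(\nu)}\,d\mu(x)=\big(\mu(f_z)^2\nu(g_z^2)\big)^{1/2}\le\big(\mu(f_z)\nu(g_z)\big)^{1/2}=\sigma(z)^{1/2}.
\]
As $\xi_{ij}=\int\xi^z\,dz$, Minkowski's inequality and symmetry give $J(\xi_{ij})\le2\int\sqrt\sigma$.

On $S_i\times S_j$ we have $|\lambda x+y/\lambda|\le4r$, where $r=2^{(i+j)/2}\ge1$. By the Cauchy--Schwarz inequality,
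\[
\Big(\int\sqrt\sigma\Big)^2\le\int\frac{dz}{(1+|z|/r)^{d+1}}\int(1+|z|/r)^{d+1}\sigma(z)\,dz\le Cr^d\pi_{ij}.
\]
This proves \eqref{eq:block}.

By \eqref{eq:mom}, $\pi_{ij}\le C\min(2^{-ip},2^{-jq})\le C2^{-(i+j)\bar p/2}$. So $J(\xi_{ij})\le C2^{(i+j)(d-\bar p)/4}$, which is summable if $\bar p>d$. This proves \eqref{eq:I}, and the claim for the map follows from $\hat T_n-T=-\nabla(\hat\varphi_n-\varphi)$.

If $\bar p\le d$, the contribution of $\xi_{ij}$ to $\E r_n$ is at most $\min\{4\pi_{ij},n^{-1/2}J(\xi_{ij})\}$. Hence
\[
\E r_n\le C\sum_{l\ge0}(l+1)\min\big\{2^{-l\bar p/2},\ n^{-1/2}2^{l(d-\bar p)/4}\big\}\le Cn^{-\bar p/(\bar p+d)}\log^2n,
\]
where we split the sum at $2^{l/2}=n^{1/(\bar p+d)}$. Now apply Proposition~\ref{prop:exp}(i). \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
We may assume $\gamma\le1/2$. Since $\osc_K(\hat\varphi_n-\varphi)\le\operatorname{diam}(K)\sup_K|\hat T_n-T|$, it suffices to treat the potential.

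Write the EOT plan of $(\mu,\nu)$ as $e^{x\cdot y}(\alpha\otimes\beta)$. Up to an additive constant, $\varphi(x)=|x|^2/2-\Lambda_\beta(x)$, where
\[
\Lambda_\beta(x)=\log\int e^{x\cdot y}\,d\beta(y).
\]
We also denote this function by $\Lambda^{\mu,\nu}$.

Call $(\mu_0,\nu_0)$ a \emph{core} if both measures are finitely supported, $K\subset\Omega_{\mu_0}$, and $\nu_0$ is not carried by a hyperplane. Apply Theorem~\ref{thm:stability} with cost $-x\cdot y$, taking the $E_j$ and $F_j$ to be the atoms of a core. By convexity, $e^{x\cdot y}\le w(y)$ for $x\in K$. This yields the following statement.

\begin{itemize}
\item[$(\star)$] Let $P=e^{x\cdot y}(\alpha\otimes\beta)$, where $\alpha,\beta$ give mass at least $c_0$ to each atom of the core. If the marginals of $P$ are within $\delta\le1/C$ of probability measures $(\mu,\nu)$, then $\osc_K(\Lambda^{\mu,\nu}-\Lambda_\beta)\le C\delta$. Here $C$ depends only on $c_0$, $K$, and the core.
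\end{itemize}

The main step perturbs a core so that it behaves badly at one sample size. The perturbation is measured by
\[
\mathsf d\big((\mu,\nu),(\mu',\nu')\big)=\int(1+|x|^p)\,d|\mu-\mu'|+\int(1+|y|^q)\,d|\nu-\nu'|.
\]

\begin{lemma}\label{lem:step}
For every core $(\mu_0,\nu_0)$ and every $\eta>0$, there are a core $(\mu,\nu)$ within $\mathsf d$-distance $\eta$ of it, and an integer $n\ge1/\eta$, such that
\[
\Prob\big(n^\gamma\osc_K(\Lambda^{\hat\mu_n,\hat\nu_n}-\Lambda^{\mu,\nu})>1/\eta\big)\ge1-\eta.
\]
\end{lemma}

The proof uses a geometric construction, given in the Appendix. The \emph{ball} of a segment is the closed ball having that segment as a diameter. Property (c) below is the empty-ball condition of Gabriel graphs \cite{GS69}.

\begin{lemma}[Interlaced trees]\label{lem:tree}
Let $d\ge2$, $j,k\ge1$, $R=(5j+3)^k$, and $N=(2j+1)^{dk}$. There are a set $\calZ\subset\Z^d$ of $N$ points and a tree with vertices in $\Z^d$, straight edges, and root $0$, with the following properties. The constant $C$ depends only on $j$ and $d$.
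\begin{enumerate}
\item[(a)] The depth is at most $Ck$. The root has two edges $[0,\pm Re_1]$, which begin branches $\calT_\pm$. The leaves of $\calT_\pm$ are the points $z\pm e_1$, $z\in\calZ$.
\item[(b)] The cubes $z+[-1,1]^d$, $z\in\calZ$, are disjoint, and each contains no vertex other than $z\pm e_1$.
\item[(c)] The ball of an edge contains no vertex other than its ends, and no interior point of a cube.
\item[(d)] The cubes, the nonzero vertices, and the balls of all edges not at the root lie in $\{R\le|u|\le CR\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Rotate both spaces and translate the $x$-space so that $x\cdot e_1$ has a unique maximizer $x_+$ and a unique minimizer $x_-$ on $\spt\mu_0$, with $x_\pm\cdot e_1=\pm r_0$. This changes $\mathsf d$ by at most a constant factor.

In Lemma~\ref{lem:tree} we have $N=R^{d'}$, where $d'=d\log(2j+1)/\log(5j+3)\to d$ as $j\to\infty$. Fix $j$ and $\zeta>0$ such that $\gamma(d'+\bar p+\zeta)>\bar p+\zeta$. All limits below are as $k\to\infty$, and constants may depend on $j$, $\zeta$, $K$, and the core. Set
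\[
n=\lceil NR^{\bar p+\zeta}\rceil,\qquad\sfm=\frac1{kn},\qquad\Delta=N\sfm=R^{-\bar p-\zeta+o(1)}.
\]
Then $\log n=O(k)$ and $n^\gamma\Delta\to\infty$. In particular, $n^{-1/2}=o(\Delta)$.

\underline{Step 1: new atoms}. For each $z\in\calZ$, add to $\calT_+$ the vertex $z$ and the edge $[z+e_1,z]$. Add to $\calT_-$ the \emph{pendant segment} $[z-e_1,z+\frac12e_1]$, whose second end is not counted as a vertex. The balls of both segments lie in the cube of $z$.

For a vertex $u$ and a segment $[v,v']$, the number $\frac12(u-v)\cdot(u-v')$ belongs to $\frac14\Z$. It is positive exactly when $u$ is outside the ball. By (b) and (c), it therefore equals $0$ if $u$ is an end of the segment, equals $-\frac14$ if $u=z$ and the segment is the pendant one at $z$, and is at least $\frac14$ otherwise.

Define $R_1,R_2$ by $R_1^p=R_2^q=(k^3R^2)^{\bar p/2}$, so that $R_1R_2=k^3R^2$. Each vertex $u\ne0$ gives a new $x$-atom and each segment $[v,v']$ gives a new $y$-atom, with positions and heights
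\begin{align*}
x&=\frac{R_1}R\,u,& f(x)&=\tfrac12k^3|u|^2-\tfrac12r_0R_2,\\
y&=\frac{R_2}R\,\frac{v+v'}2,& g(y)&=\tfrac12k^3\,v\cdot v'+\tfrac12r_0R_2.
\end{align*}
For large $k$, these atoms are distinct from each other and from the core atoms. Put $f=0$ on $\spt\mu_0\cup K$, $g=0$ on $\spt\nu_0$, and $\sfs(x,y)=f(x)+g(y)-x\cdot y$.

Let $x_z$ and $y_z$ be the atoms of the vertex $z$ and of its pendant segment. We call them \emph{terminal}. Let $y_\pm=\pm R_2e_1/2$ be the atoms of the root edges. A \emph{link} is either one of the pairs $(x_\pm,y_\pm)$, or a pair of new atoms coming from a segment and one of its ends. The links form two trees hanging from $x_+$ and $x_-$. They have depth $O(k)$ and $e^{O(k)}$ atoms, and their leaves are the $x_z$ and the $y_z$, respectively.

For large $k$, and all pairs containing at least one new atom, including those with $x\in K$, we have
\begin{equation}\label{eq:slack}
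\sfs=0\text{ on links},\qquad\sfs(x_z,y_z)=-k^3/4,\qquad\sfs\ge k^3/4\text{ otherwise}.
\end{equation}
Indeed, for two new atoms, $\sfs=\frac12k^3(u-v)\cdot(u-v')$. For $x\in\spt\mu_0\cup K$, we have $\sfs(x,y_\pm)=\frac12R_2(r_0\mp x\cdot e_1)$, which is at least $R_2/C$ unless $x=x_\pm$. In the remaining cases, (d) gives $|u|^2\ge R^2$ or $v\cdot v'\ge R^2$, so that $\sfs\ge\frac12R_1R_2-C(R_1+R_2)$. Both $R_1$ and $R_2$ grow exponentially in $k$, and \eqref{eq:slack} follows.

\underline{Step 2: weighted trees are nearly EOT plans}. Let $P_0=e^{x\cdot y}(\alpha_0\otimes\beta_0)$ be a measure on the core pairs, with $\log\alpha_0$ and $\log\beta_0$ bounded uniformly in $k$. A link is \emph{terminal} if it contains a terminal atom. Form a measure $\varpi$ by adding to $P_0$ a weight in $[1/n,1]$ on each nonterminal link, together with one of the following.
\begin{enumerate}
\item[(A)] The weight $\sfm$ on every pair $(x_z,y_z)$.
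\item[(B)] A weight in $\{0\}\cup[1/n,1]$ on each terminal link, such that for every $z$ the link at $x_z$ or the link at $y_z$ has weight $0$.
\end{enumerate}
We claim that, if the marginals of $\varpi$ are within a small $\delta$ of probability measures $(\mu',\nu')$, then
\begin{equation}\label{eq:near}
\osc_K(\Lambda^{\mu',\nu'}-\Lambda_{\beta_0})\le C\big(\delta+e^{-k^3/10}\big).
\end{equation}

To see this, let $\alpha=e^{a-f}$ and $\beta=e^{b-g}$ on the atoms, so that $P=e^{x\cdot y}(\alpha\otimes\beta)$ gives mass $e^{a(x)+b(y)-\sfs(x,y)}$ to $(x,y)$. On the core, take $a=\log\alpha_0$ and $b=\log\beta_0$. Going down the trees, define $a$ and $b$ by requiring $a(x)+b(y)=\log\varpi(x,y)$ on each link of positive weight. Each link changes the absolute value by $O(k)$, so these values are $O(k^2)$.

In case (B), give the remaining terminal atoms the value $-\infty$. In case (A), put $a(x_z)=b(y_z)=\frac12\log\sfm-k^3/8$. Then $P=\varpi$ on the support of $\varpi$. By \eqref{eq:slack}, every other pair has mass at most $e^{-k^3/8+O(k^2)}$, so $\|P-\varpi\|_{\mathrm{TV}}\le e^{-k^3/10}$. For $x\in K$, the new atoms contribute $\sum_ye^{b(y)-\sfs(x,y)}\le e^{-k^3/10}$ to $e^{\Lambda_\beta(x)}$. Now $(\star)$ gives \eqref{eq:near}.

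\underline{Step 3: the population}. For a nonterminal link $e$, let $N_e\ge1$ be the number of terminal atoms below it, and put $\omega_e=k^6\sfm N_e$. Let
\[
M=\Delta+\sum_e\omega_e=O(k^7\Delta).
\]
Let $\pi_0$ be the EOT plan of the core. Define $(\mu,\nu)$ as the marginals of the measure of type (A) with $P_0=(1-M)\pi_0$ and weights $\omega_e$. This is again a core. Its $\mathsf d$-distance from $(\mu_0,\nu_0)$ is $O(MR_1^p)=R^{-\zeta+o(1)}$, which tends to zero. By \eqref{eq:near},
\begin{equation}\label{eq:pop}
\osc_K(\Lambda^{\mu,\nu}-\Lambda^{\mu_0,\nu_0})=o(\Delta).
\end{equation}

\underline{Step 4: the sample}. A nonterminal new atom has expected count at least $k^5$, and a terminal atom has expected count $1/k$. By Chernoff's bound and a union bound over $e^{O(k)}$ atoms, two events hold with probability tending to one. Every nonterminal new atom has empirical mass within a factor $1\pm k^{-3/2}$ of its true mass, and every terminal atom is sampled at most $k^2$ times.

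Whenever both $x_z$ and $y_z$ are sampled, remove their mass from $\hat\mu_n$ and $\hat\nu_n$. Call the results $\mu_n'$ and $\nu_n'$. By independence, the expected mass removed is at most $2N\sfm\cdot n\sfm=2\Delta/k$.

For a link $e$, let $B_e$ be the set of atoms below it, including its lower end. Put
\[
\hat\omega_e=\pm\big(\nu_n'(B_e)-\mu_n'(B_e)\big),
\]
with the plus sign when the lower end is a $y$-atom. Then the weights $\hat\omega_e$ of the links at any new atom add up to its mass under $\mu_n'$ or $\nu_n'$.

For nonterminal $e$, the same formula returns $\omega_e$ when applied to the true masses of the nonterminal atoms in $B_e$. These masses add up to $O(k\omega_e)$. Hence, on the events above,
\[
|\hat\omega_e-\omega_e|\le Ck^{-1/2}\omega_e+N_ek^2/n\le\omega_e/2.
\]
So the weights $\hat\omega_e$ are of type (B). The terminal atoms contribute $x$-mass $\Delta$ to the plus tree and $y$-mass $\Delta$ to the minus tree. Thus, on the two top links $(x_\pm,y_\pm)$,
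\[
\hat\omega_\pm=\omega_\pm\mp\Delta+O_P(n^{-1/2}+\Delta/k)=\omega_\pm\mp\Delta+o_P(\Delta).
\]

Let $t=\Delta/(1-M)$ and $\mu_t=\mu_0+t(\delta_{x_+}-\delta_{x_-})$. Let $\pi_t=e^{x\cdot y}(\alpha_t\otimes\beta_t)$ be the EOT plan of $(\mu_t,\nu_0)$. By Theorem~\ref{thm:stability}, we may choose $\alpha_t,\beta_t$ to converge to positive limits as $t\to0$. Take $P_0=(1-M)\pi_t$ and the weights $\hat\omega_e$. At the new atoms, the marginals of $\varpi$ equal $\mu_n'$ and $\nu_n'$. At the core atoms, they equal $\mu$ and $\nu$ up to $o_P(\Delta)$. So they are within $o_P(\Delta)$ of $(\hat\mu_n,\hat\nu_n)$, and \eqref{eq:near} gives
\begin{equation}\label{eq:sam}
\osc_K(\Lambda^{\hat\mu_n,\hat\nu_n}-\Lambda^{\mu_t,\nu_0})=o_P(\Delta).
\end{equation}

\underline{Step 5: the shift is visible on $K$}. Let $o_t=\osc_K(\Lambda^{\mu_t,\nu_0}-\Lambda^{\mu_0,\nu_0})$, which tends to zero. Rescale $\beta_t$ so that $\Lambda_{\beta_t}=\Lambda_{\beta_0}$ at one point of $K$, where now $\beta_0$ belongs to $\pi_0$. The functions $x\mapsto e^{x\cdot y}$, $y\in\spt\nu_0$, are linearly independent on $K$. Hence $\|\beta_t-\beta_0\|_{\mathrm{TV}}\le Co_t$.

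It follows that the conditional laws $\pi_t(y|x)=e^{x\cdot y-\Lambda_{\beta_t}(x)}\beta_t(y)$ are within $Co_t$ of $\pi_0(y|x)$ at all core atoms. Since $\sum_x\mu_t(x)\pi_t(y|x)=\nu_0(y)=\sum_x\mu_0(x)\pi_0(y|x)$, we get
\[
t\,|\pi_0(y|x_+)-\pi_0(y|x_-)|\le Co_t,\qquad y\in\spt\nu_0.
\]
These two conditional laws differ, because $(x_+-x_-)\cdot y$ is not constant on $\spt\nu_0$. Therefore $o_t\ge t/C$.

Together with \eqref{eq:pop} and \eqref{eq:sam}, this gives
\[
\osc_K(\Lambda^{\hat\mu_n,\hat\nu_n}-\Lambda^{\mu,\nu})\ge\Delta/C-o_P(\Delta).
\]
As $n^\gamma\Delta\to\infty$, any sufficiently large $k$ proves the lemma.
\end{proof}

We can now prove Theorem~\ref{thm:sharp}. Start from any core $(\mu_0,\nu_0)$, and let $\eta_0$ be a quarter of its smallest atom. For $r\ge1$, apply Lemma~\ref{lem:step} to $(\mu_{r-1},\nu_{r-1})$ with $\eta=\eta_{r-1}$, obtaining a core $(\mu_r,\nu_r)$ and an integer $n_r$. Then choose $\eta_r\le\min\{\eta_{r-1}/2,1/(rn_r)\}$ so small that every pair $(\mu,\nu)$ within $\mathsf d$-distance $2\eta_r$ of $(\mu_r,\nu_r)$ satisfies
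\[
\osc_K(\Lambda^{\mu,\nu}-\Lambda^{\mu_r,\nu_r})\le n_r^{-\gamma}.
\]
This is possible by $(\star)$, applied to the EOT plan of $(\mu_r,\nu_r)$.

The cores converge in $\mathsf d$ to a pair $(\mu,\nu)$, which is within $2\eta_r$ of $(\mu_r,\nu_r)$ for every $r$. It satisfies \eqref{eq:mom} and keeps the atoms of $\mu_0$, so $K\subset\Omega_\mu$. Samples of size $n_r$ from the two pairs can be coupled to coincide with probability at least $1-2/r$. Hence, under $(\mu,\nu)$,
\[
\Prob\big(n_r^\gamma\osc_K(\hat\varphi_{n_r}-\varphi)>1/\eta_{r-1}-1\big)\ge1-\eta_{r-1}-2/r\to1.\qed
\]

\subsection{Proof of Theorem \ref{thm:null}}\label{sec:nullproof}
Here we normalize the potentials of $(\mu,\mu)$ so that $\varphi=\psi$, which is possible by uniqueness and symmetry. Write $e^{-c(x,y)}=\langle\Phi_0(x),\Phi_0(y)\rangle$, with $\Phi_0$ a continuous map into a separable Hilbert space. Put $\Phi=e^\varphi\Phi_0$, so that $\xi(x,y)=\langle\Phi(x),\Phi(y)\rangle$.

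For bounded $h$ supported where $\|\Phi\|$ is bounded, $\|\mu(h\Phi)\|^2=\mu(h\calA h)\le\mu(h^2)$. So $h\mapsto\mu(h\Phi)$ extends to a contraction $U$ on $L^2(\mu)$, with $U^*U=\calA$ and $U^*v=\langle v,\Phi(\cdot)\rangle$. Consequently
\begin{equation}\label{eq:trace}
\tr\calA=\mu(\|\Phi\|^2)=\tau(\mu),\qquad\mu(\langle v,\Phi\rangle^2)\le\|v\|^2.
\end{equation}

\begin{proof}[Proof of (i)]
Put $\Psi=\Phi-\mu(\Phi)$. Since $\langle\mu(\Phi),\Phi(x)\rangle=1$, we have $\xi(x,y)=1+\langle\Psi(x),\Psi(y)\rangle$. The covariance operator $\Sigma=\mu(\Psi\otimes\Psi)$ is of trace class, and its nonzero eigenvalues are the nonzero $\lambda_j$. If $\calA h=h$, then $\int(h(x)-h(y))^2d\pi=0$, so $h$ is constant. Hence $\|\Sigma\|<1$.

Let each of $\alpha,\beta$ be either $\hat\mu_n$ or $\hat\nu_n$. Let $\bar\alpha=\alpha(\Psi)$, let $\Sigma_\alpha$ be the covariance of $\Psi$ under $\alpha$, and define $\bar\beta,\Sigma_\beta$ likewise. Since $\mu(\|\Psi\|^2)<\infty$, we have $\bar\alpha=O_P(n^{-1/2})$ and $\|\Sigma_\alpha-\Sigma\|=o_P(1)$. For the same reason, the maximum of $\|\Psi\|$ over the samples is $o_P(\sqrt n)$.

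By \eqref{eq:dual}, $\sS(\alpha,\beta)-\alpha(\varphi)-\beta(\varphi)$ is the maximum, over pairs with $\alpha(a)=\beta(b)=0$, of the concave function
\[
F(a,b)=-\log\big[\alpha(e^a)\beta(e^b)+\langle\alpha(e^a\Psi),\beta(e^b\Psi)\rangle\big].
\]
We compare it with the quadratic function
\[
Q(a,b)=-\tfrac12\alpha(a^2)-\tfrac12\beta(b^2)-\big\langle\bar\alpha+\alpha(a\Psi),\ \bar\beta+\beta(b\Psi)\big\rangle.
\]
With probability tending to one, $Q$ is strongly concave on the centered pairs in $L^2(\alpha)\times L^2(\beta)$, with modulus $(1-\|\Sigma\|)/2$. Its maximizer is
\[
a^*=-\langle\Psi-\bar\alpha,B\rangle,\qquad b^*=-\langle\Psi-\bar\beta,A\rangle,
\]
where $A=\bar\alpha-\Sigma_\alpha B$ and $B=\bar\beta-\Sigma_\beta A$. Its maximum is $-\frac12(\langle B,\bar\alpha\rangle+\langle A,\bar\beta\rangle)$. Thus $A,B=O_P(n^{-1/2})$. So $a^*,b^*$ are $O_P(n^{-1/2})$ in $L^2$ and $o_P(1)$ in sup-norm over the samples.

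Fix $r\in(0,1)$, and consider centered $(a,b)$ in the $L^2$-ball of radius $r/\sqrt n$ around $(a^*,b^*)$. Every atom has mass at least $1/n$, so $|a-a^*|\le r$ on $\spt\alpha$. Uniformly on the ball, $\alpha(|a|^3)\le4r^3/n+o_P(1/n)$, and
\[
\|\alpha((e^a-1-a)\Psi)\|\le C\max_{\spt\alpha}\|\Psi\|\ \alpha(a^2)=o_P(n^{-1/2}).
\]
The same bounds hold for $b$. Taylor expansion then gives $|F-Q|\le Cr^3/n+o_P(1/n)$ on the ball.

On the boundary of the ball, $Q$ is below its maximum by at least $(1-\|\Sigma\|)r^2/(4n)$. For small $r$, concavity therefore places the maximizer of $F$ inside the ball, with probability tending to one. Letting $r\downarrow0$ shows that $\max F=\max Q+o_P(1/n)$.

Put $\Gamma=(I-\Sigma^2)^{-1}$. Up to $o_P(n^{-1/2})$, we have $A=\Gamma(\bar\alpha-\Sigma\bar\beta)$ and $B=\Gamma(\bar\beta-\Sigma\bar\alpha)$. Hence
\[
\sS(\alpha,\beta)=\alpha(\varphi)+\beta(\varphi)+\tfrac12\langle\bar\alpha,\Gamma\Sigma\bar\alpha\rangle+\tfrac12\langle\bar\beta,\Gamma\Sigma\bar\beta\rangle-\langle\bar\alpha,\Gamma\bar\beta\rangle+o_P(1/n).
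\]
Combining the three terms of $\bar\sS$ gives
\[
n\,\bar\sS(\hat\mu_n,\hat\nu_n)=\tfrac12\langle D_n,\Gamma D_n\rangle+o_P(1),\qquad D_n=\sqrt n(\hat\mu_n-\hat\nu_n)(\Psi).
\]
By the CLT in Hilbert space, $D_n\dto N(0,2\Sigma)$, and (i) follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\rho=(\hat\mu_n+\hat\nu_n)/2$. Let $\varphi_\rho,\xi_\rho,\Phi_\rho$ be the objects above for the pair $(\rho,\rho)$.

\underline{Step 1: a lower bound}. For finitely supported $\alpha$ with symmetric potential $\varphi_\alpha$, we have $\sS(\alpha,\alpha)=2\alpha(\varphi_\alpha)$, and $\alpha(e^{\varphi_\alpha}\Phi_0)$ is a unit vector. By Jensen's inequality and \eqref{eq:sys},
\[
\alpha(\varphi_\alpha-\varphi_\rho)\le\log\alpha(e^{\varphi_\alpha-\varphi_\rho})=\log\big\langle\alpha(e^{\varphi_\alpha}\Phi_0),\rho(e^{\varphi_\rho}\Phi_0)\big\rangle\le0.
\]
So $\sS(\alpha,\alpha)\le2\alpha(\varphi_\rho)$. Next, take $a=b=\varphi_\rho$ in \eqref{eq:dual} for the pair $(\hat\mu_n,\hat\nu_n)$. The integral there equals
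\[
\langle\hat\mu_n(\Phi_\rho),\hat\nu_n(\Phi_\rho)\rangle=1-\tfrac14\|(\hat\mu_n-\hat\nu_n)(\Phi_\rho)\|^2.
\]
These two facts give
\[
n\,\bar\sS(\hat\mu_n,\hat\nu_n)\ge\frac1{4n}\Big\|\sum_{i=1}^nV_i\Big\|^2,\qquad V_i=\Phi_\rho(X_i)-\Phi_\rho(Y_i).
\]

\underline{Step 2: symmetrization}. Swapping $X_i$ with $Y_i$ changes neither $\rho$ nor the law of the data. So $n^{-1}\|\sum_iV_i\|^2$ has the same law as $W=n^{-1}\|\sum_i\epsilon_iV_i\|^2$, where the $\epsilon_i$ are independent random signs.

Let $\Xi=n^{-1}\sum_iV_i\otimes V_i$. By \eqref{eq:trace} applied to $\rho$, we have $\|\Xi\|\le4$. Given the data, $W$ has mean $\tr\Xi$ and variance at most $2\tr\Xi^2\le8\tr\Xi$. By Chebyshev's inequality, it suffices to show that $\tr\Xi\to\infty$ in probability. Now
\[
\tr\Xi=2\tau(\rho)-\frac2n\sum_i\xi_\rho(X_i,Y_i).
\]
The $2n$ observations are exchangeable, and the sum of $\xi_\rho$ over all ordered pairs of them is $4n^2$. Hence $\E\,\xi_\rho(X_1,Y_1)\le2$, and the last term is $O_P(1)$.

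\underline{Step 3: the trace diverges}. Almost surely $\rho\to\mu$ weakly, so the EOT plan $\pi_\rho$ of $(\rho,\rho)$ converges weakly to $\pi$. Take an orthonormal basis $(h_j)$ of $L^2(\mu)$ consisting of bounded continuous functions. For fixed $l$, the Gram matrix of $h_1,\dots,h_l$ in $L^2(\rho)$ tends to the identity. Therefore
\[
(1+o(1))\,\tau(\rho)\ge\sum_{j\le l}\int h_j(x)h_j(y)\,d\pi_\rho\to\sum_{j\le l}\mu(h_j\calA h_j).
\]
The right side tends to $\tau(\mu)=\infty$ as $l\to\infty$. So $\tau(\rho)\to\infty$ almost surely.
\end{proof}

\section{Discussions}\label{sec:disc}

Compact support is not needed for either limit theorem, but the two theorems depend on the tails in different ways. The CLT for potentials and maps is governed by polynomial moments, with critical order $d$ when $d\ge2$. The null limit of the Sinkhorn divergence is governed by a trace, which can be infinite under sub-Gaussian tails.

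\subsection{The critical case and dimension one}
At $\bar p=d$, Theorem~\ref{thm:quadratic} gives the parametric rate only up to a factor $\log^2n$. We do not know whether the CLT always holds there. The trees of Lemma~\ref{lem:tree} need two dimensions, so for $d=1$ we do not know whether the condition $\bar p>1$ can be dropped.

\subsection{Other norms and estimators}
Our results are local, and we have not treated global norms such as $L^2(\mu)$. Theorem~\ref{thm:sharp} concerns the plug-in estimator and is not a minimax bound. Since the influence functions are bounded, a bias-corrected estimator might remain $\sqrt n$-consistent somewhat below the threshold.

\appendix

\section{Auxiliary proofs}

\subsection{Proof of Lemma \ref{lem:adm}}
(i). Take any compact $E_1$ with $\mu(E_1)>0$. The continuous positive function $w_{E_1}$ is bounded below on $\spt\nu$, and each $D^k_xe^{-c}$ is bounded on $K\times\spt\nu$.

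(ii). Choose $r>0$ and $x_1,\dots,x_m\in\spt\mu$ whose convex hull contains the closed $2r$-neighborhood of $K$. Let $E_j$ be the closed ball of radius $r$ around $x_j$. For $x\in K$,
\[
\max_j\min_{x'\in E_j}x'\cdot y=\max_jx_j\cdot y-r|y|\ge x\cdot y+r|y|.
\]
Hence $\sum_jw_{E_j}(y)\ge C^{-1}e^{r|y|}e^{-c(x,y)}$. On the other hand, $|D_x^ke^{-c(x,y)}|\le C_k(1+|y|)^{|k|}e^{-c(x,y)}$ for $x\in K$.

(iii). By \eqref{eq:sys}, $e^\psi w_{E_j}\le1/\mu(e^\varphi1_{E_j})$ everywhere. This gives the bound, and we may then differentiate \eqref{eq:sys} under the integral sign. \qed

\subsection{Proof of Lemma \ref{lem:tree}}
Put $\ell=5j+3$. A \emph{cell} of width $r$ is a cube $z+[-r,r]^d$, and its \emph{ports} are the points $z\pm re_1$. We build the tree in stages. At each stage there is a family of disjoint cells, whose $\pm$ ports are the leaves of $\calT_\pm$, and the following holds.
\begin{itemize}
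\item[$(*)$] A cell contains no vertex other than its ports. The ball of an edge contains no vertex other than its ends, and meets a cell at most in a port.
\end{itemize}

At the first stage there is one cell, of width $R$ and center $2Re_2$. The branch $\calT_\pm$ is the path
\[
0,\quad\pm Re_1,\quad\pm2Re_1,\quad\pm2Re_1+Re_2,\quad\pm2Re_1+2Re_2,\quad\pm Re_1+2Re_2.
\]
The ball of an edge of a cubic lattice contains no other lattice point. The first two balls of each path lie in $\{|u_2|\le R/2\}$, the next two lie in $\{|u_1|\ge3R/2\}$, and the last is tangent to the cell at a port. So $(*)$ holds.

To refine a cell, rescale it to $[-\ell,\ell]^d$. Replace it by the $(2j+1)^d$ cells of width $1$ centered at the points $z\in5\{-j,\dots,j\}^d$. For each sign $\sigma=\pm1$, consider the following sheets and spine in $\Z^d$:
\begin{align*}
&\{u:\ u_1=5i+2\sigma,\ |u_l|\le5j+1\text{ for }l\ge2\},\qquad|i|\le j,\\
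&\{u:\ |u_1|\le5j+2,\ u_2=\sigma(5j+2),\ u_l=0\text{ for }l\ge3\}.
\end{align*}
Join neighboring lattice points in the union of these sets. Add the edge $[\sigma\ell e_1,\sigma(\ell-1)e_1]$ from the old port, and the edges $[z+2\sigma e_1,z+\sigma e_1]$ to the new ports. Each sheet is adjacent to the spine, so this graph is connected. The graphs for the two signs have no vertex in common. In each graph, keep a tree of shortest paths from the old port to the new ports.

All new balls have radius $1/2$ and lie in the old cell. The sheets and spines, and the edges among them, are at distance at least $1$ from the new cells. The ball of $[z+2\sigma e_1,z+\sigma e_1]$ meets the new cells only at $z+\sigma e_1$, and the ball at the old port meets none of them. The old balls meet the old cell only at its ports, and the new cells lie in its interior. Thus $(*)$ is preserved.

Each refinement divides the width by $\ell$ and adds at most $(2\ell+1)^d$ to the depth. After $k$ refinements there are $N$ cells of width $1$, and all vertices are in $\Z^d$. Let $\calZ$ be the set of their centers. Properties (a)--(c) follow from the construction and $(*)$. Property (d) holds because everything added after the first stage lies in the first cell, on which $u_2\ge R$. \qed

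\begin{thebibliography}{dBGLN23}

\bibitem[BK19]{BK19} A. B\"ucher and I. Kojadinovic. A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{J. Theoret. Probab.}, 32, 2019.

\bibitem[CL20]{CL20} G. Carlier and M. Laborde. A differential approach to the multi-marginal Schr\"odinger system. \emph{SIAM J. Math. Anal.}, 52, 2020.

\bibitem[Cut13]{Cut13} M. Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. In \emph{NeurIPS}, 2013.

\bibitem[dBGLN23]{dBGLN23} E. del Barrio, A. Gonz\'alez-Sanz, J.-M. Loubes, and J. Niles-Weed. An improved central limit theorem and fast convergence rates for entropic transportation costs. \emph{SIAM J. Math. Data Sci.}, 5, 2023.

\bibitem[Fey+19]{Fey19} J. Feydy, T. S\'ejourn\'e, F.-X. Vialard, S. Amari, A. Trouv\'e, and G. Peyr\'e. Interpolating between optimal transport and MMD using Sinkhorn divergences. In \emph{AISTATS}, 2019.

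\bibitem[GH23]{GH23} A. Gonz\'alez-Sanz and S. Hundrieser. Weak limits for empirical entropic optimal transport: beyond smooth costs. arXiv:2305.09745, 2023.

\bibitem[GKRS24]{GKRS24} Z. Goldfeld, K. Kato, G. Rioux, and R. Sadhu. Limit theorems for entropic optimal transport maps and the Sinkhorn divergence. \emph{Electron. J. Stat.}, 18:980--1041, 2024. arXiv:2207.08683.

\bibitem[GLN22]{GLN22} A. Gonz\'alez-Sanz, J.-M. Loubes, and J. Niles-Weed. Weak limits of entropy regularized optimal transport; potentials, plans and divergences. arXiv:2207.07427, 2022.

\bibitem[GM26]{GM26} T. Gonzalez and G. Mena. Statistical rates for entropic optimal transport in the discrete to subGaussian regime. arXiv:2609.26647, 2026.

\bibitem[GNB22]{GNB22} P. Ghosal, M. Nutz, and E. Bernton. Stability of entropic optimal transport and Schr\"odinger bridges. \emph{J. Funct. Anal.}, 283, 2022. arXiv:2106.03670.

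\bibitem[GS69]{GS69} K. R. Gabriel and R. R. Sokal. A new statistical approach to geographic variation analysis. \emph{Systematic Zoology}, 18, 1969.

\bibitem[HKM21]{HKM21} S. Hundrieser, M. Klatt, and A. Munk. Limit distributions and sensitivity analysis for empirical entropic optimal transport on countable spaces. arXiv:2105.00049, 2021.

\bibitem[HLP20]{HLP20} Z. Harchaoui, L. Liu, and S. Pal. Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. arXiv:2011.08963, 2020.

\bibitem[L\'eo14]{Leo14} C. L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.}, 34, 2014.

\bibitem[LLMST24]{LLMST24} H. Lavenant, J. Luckhardt, G. Mordant, B. Schmitzer, and L. Tamanini. The Riemannian geometry of Sinkhorn divergences. arXiv:2405.04987, 2024.

\bibitem[LSPC19]{LSPC19} G. Luise, S. Salzo, M. Pontil, and C. Ciliberto. Sinkhorn barycenters with free support via Frank--Wolfe algorithm. arXiv:1905.13194, 2019.

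\bibitem[MN19]{MN19} G. Mena and J. Niles-Weed. Statistical bounds for entropic optimal transport: sample complexity and the central limit theorem. In \emph{NeurIPS}, 2019.

\bibitem[MWMA21]{MWMA21} S. B. Masud, M. Werenski, J. M. Murphy, and S. Aeron. Multivariate rank via entropic optimal transport: sample efficiency and generative modeling. arXiv:2111.00043, 2021.

\bibitem[NW23]{NW23} M. Nutz and J. Wiesel. Stability of Schr\"odinger potentials and convergence of Sinkhorn's algorithm. \emph{Ann. Probab.}, 51, 2023.

\bibitem[PN21]{PN21} A.-A. Pooladian and J. Niles-Weed. Entropic estimation of optimal transport maps. arXiv:2109.12004, 2021.

\bibitem[RS25]{RS25} P. Rigollet and A. J. Stromme. On the sample complexity of entropic optimal transport. \emph{Ann. Statist.}, 53, 2025.

\bibitem[vdV98]{vdV98} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

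\bibitem[WMA23]{WMA23} M. Werenski, J. M. Murphy, and S. Aeron. Estimation of entropy-regularized optimal transport maps between non-compactly supported measures. Preprint, 2023.

\end{thebibliography}
\end{document}
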